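# Exact predictions of life expectancy in the sexual Penna model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations of the diploid Penna model suggest that a rising tolerance to genetic defects makes the survival curve more rectangular and the Gompertz plot steeper, while hardly moving the maximum life span. We prove these predictions, and make them quantitative, for an infinite population in linkage equilibrium. In every stationary gene pool the frequency of each defect is, within a factor $e^2$, an explicit exponential function of survival. One more tolerated defect steepens log mortality at every age, adds exactly one step to the maximum life span, and increases the adult years lived by a fraction given by a Haldane-type identity. For a small mutation rate $u$ per locus, an explicit integral gives the life expectancy at any new threshold with error $O(\log^2 u)$, on a scale of $1/u$. We also bound how long the gene pool stays effectively frozen, and show that the fall in adult mortality is lost, to leading order, at a new equilibrium.

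**Introduction**

Human survival has improved too quickly for the cause to be genetic. In the Penna model [1], medical progress can instead be represented by raising the number $T$ of expressed defects that kills an individual [2]. Łaszkiewicz, Szymczak and Cebrat [3] evolved a sexual population at $T=3$, froze its gene pool, and computed life tables at higher thresholds. They forecast further rectangularization, a steeper Gompertz slope and little change in the maximum age, in contrast to a parallel shift of the survival curve. Their evidence was a simulation at one set of parameters.

Existing theory does not cover this setting. Coe, Mao and Cates [4,5] solved the asexual model, using an ansatz for $T>1$. Vaupel and Yashin [6] and Schmertmann [7] studied repeated lifesaving when fatal events form a prescribed Poisson process. Relative ageing of record values, the Poisson counterpart of Theorem 2(a) below, is studied in [8]. In these last three works the risks are given rather than evolved.

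The closest result is due to Wachter, Evans and Steinsaltz [9]. With free recombination and independently acting mutations, they found a logarithmic relation between survival and remaining person-years. It is the continuum, $T=1$ prototype of our Theorem 1. At constant mutation rate and fertility, however, their model has no equilibrium, because the "wall of death" unravels back to the age of maturity. Below we treat discrete recessive loci and arbitrary $T$. We show that the unravelling stops, locate the wall, and derive the life tables at higher thresholds.

**Model**

Each individual carries two bit-strings. Locus $i$ is switched on at age $i$ and expresses a defect if both alleles are defective. An individual dies at its $T$-th defect and reproduces at a constant rate from age $R>T$. A wild allele in a gamete mutates with probability $u\in(0,1)$, without reversions. The Verhulst factor acts only at conception and does not affect allele frequencies. In [3], $T=3$, $R=200$ and $u=1/640$. We take the strings to be infinite; Theorem 1 shows that only a finite piece matters.

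We make two idealizations. The population is infinite, and it is in linkage equilibrium, which replaces the single crossover of [3]. The alleles of a newborn are thus independent, and defective at locus $i$ with probability $q_i$. The defect indicators $\xi_i$ are independent with means $\lambda_i=q_i^2$.

Put $N_a=\sum_{i\le a}\xi_i$ and $\Lambda_a=EN_a$. At threshold $k$, the age at death $X_k$ is the position of the $k$-th defect. Survival, mortality and adult years per newborn are
$$S_k(a)=P(N_a<k),\qquad h_k(a)=P(X_k=a\mid X_k\ge a),\qquad w_k=\sum_{a\ge R}S_k(a).$$
Write $S=S_T$ and $w=w_T$, and let $N_a^{(i)}$ be the count with locus $i$ omitted. Define
$$c_i=-\lambda_i\frac{\partial w}{\partial\lambda_i}=\lambda_i\sum_{a\ge\max(R,i)}P(N_a^{(i)}=T-1)=\sum_{a\ge\max(R,i)}P(\xi_i=1,\,N_a=T).\tag{1}$$
A carrier of a wild allele at locus $i$ has on average $w+c_i$ reproductive steps. One generation therefore gives
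$$1-q_i'=(1-u)(1-q_i)(1+c_i/w).\tag{2}$$
In a steady state with overlapping generations, parents of age $a$ occur in proportion to $S(a)$, so the gene pool is again a fixed point of (2). Fixed points have $q_i\ge u$.

Put $v=u/(1-u)$. We call a fixed point with $w>0$ a *stationary pool* if
$$c_i=vw\ \text{ when }\lambda_i<1,\qquad c_i\le vw\ \text{ when }\lambda_i=1.\tag{3}$$
The inequality says that a lost wild allele could not spread if reintroduced. We do not assume that the stationary pool is unique.

As in [3], we consider two ways of raising the threshold.

1. A pool that is stationary at threshold $T$ is frozen, and life tables are computed at another threshold $k$.
2. The pool keeps evolving under (2) while the threshold changes.

**Results and Discussion**

We first determine the gene pool. Put $\kappa=1/(vw)$.

**Theorem 1.** *Stationary pools exist. Each has a last polymorphic locus $n\ge R$, and*
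$$u\le\lambda_1=\dots=\lambda_R<\lambda_{R+1}<\dots<\lambda_n<1=\lambda_{n+1}=\cdots.\tag{4}$$
*For all values of $T$, $R$ and $u$,*
$$\bigl|\log\lambda_i+\kappa S(i-1)\bigr|\le2\qquad(R\le i\le n).\tag{5}$$

*Proof.* Put $y_i=\kappa S(i-1)$ and $d_i=\lambda_iP(N_{i-1}=T-1)$, so that $y_i-y_{i+1}=\kappa d_i$.

*Step 1: neighbouring loci.* Let $N_a^\circ$ omit loci $i$ and $i+1$. Let $B_i$ and $B_i^-$ be the sums of $P(N_a^\circ=T-1)$ and $P(N_a^\circ=T-2)$ over $a\ge\max(R,i+1)$. Splitting (1) according to the state of the neighbouring locus gives
$$c_{i+1}=\lambda_{i+1}(1-\lambda_i)B_i+\lambda_i\lambda_{i+1}B_i^-,\qquad c_i-c_{i+1}=d_i\mathbf 1_{\{i\ge R\}}-(\lambda_{i+1}-\lambda_i)B_i.\tag{6}$$
We have $B_i>0$ whenever $i<R$ or $\lambda_{i+1}<1$. Indeed, $w>0$ or $c_{i+1}>0$ then supplies an age $a\ge\max(R,i+1)$ with $P(N^\circ_a\le T-1)>0$. The support of $N_a^\circ$ is an interval ending at $a-2\ge T-1$, so it contains $T-1$.

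If $\lambda_{i+1}<\lambda_i$, then (6) gives $c_i>c_{i+1}=vw$, contradicting (3). So $\lambda_i$ is nondecreasing, and $\lambda_1<1$ because $w>0$. If $i<R$ and $\lambda_i<1$, then $c_i\ge c_{i+1}$ forces $\lambda_{i+1}=\lambda_i$. If $i\ge R$ and $\lambda_{i+1}<1$, then
$$(\lambda_{i+1}-\lambda_i)B_i=d_i>0.\tag{7}$$
Finally, $S(a)\ge(1-\lambda_R)P(N_a^{(R)}=T-1)$ gives $vw=c_R\le w\lambda_R/(1-\lambda_R)$. Hence $\lambda_R\ge u$.

*Step 2: holding times.* We use the following observation repeatedly. From any age $a_0$ on, a count that includes all later loci visits every level not below its value at $a_0$. It stays at such a level for at least one step, and on average for at most $1/\inf_{j>a_0}\lambda_j$ steps.

Applied to $N^{(i)}$ from age $i\ge R$, this gives
$$\lambda_iS(i-1)\le c_i\le S(i-1)\lambda_i/\lambda_{i+1}.\tag{8}$$
Next, $\sum_{j\ge i}c_j=\sum_{a\ge i}E[N_a-N_{i-1};\,N_a=T]$. Only individuals with $N_{i-1}<T$ contribute, so this is at most $TS(i-1)/\lambda_i$. Each polymorphic locus contributes $vw$ to the sum. Hence $n$ is finite, (4) is proved, and together with (8) we obtain
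$$n-i+1\le Ty_i/\lambda_i,\qquad 1\le y_i\le1/\lambda_i\qquad(R\le i\le n).\tag{9}$$
Equation (8) also gives $y_n=1/\lambda_n$, and $c_i=S(i-1)$ for $i>n$. Condition (3) at locus $n+1$ now yields $1\ge y_{n+1}\ge(1-\lambda_n)y_n$. Thus $\lambda_n\ge1/2$.

*Step 3: existence.* Fix an integer $M>R+T/u^2$ and set $\lambda_i=1$ for $i>M$. Maximize the Wright-type potential $w\prod_{i\le M}\lambda_i^v$ over $[0,1]^M$. The maximum is positive, and its first-order conditions are (3) for $i\le M$. These suffice for the proofs of (4), (8) and (9). So $n-R+1\le T/\lambda_R^2\le T/u^2$, and $n<M$. For $i>n$ we then have $c_i=S(i-1)\le c_{n+1}\le vw$. Thus (3) holds at every locus.

*Step 4: the upper bound.* Put $z_i=\log\lambda_i+y_i$ and $t_i=\lambda_i/(1-\lambda_i)$. For $R\le i<n$, put $x_i=1-\lambda_i/\lambda_{i+1}$ and $\theta_i=\kappa\lambda_i\lambda_{i+1}B_i^-$. The first identity in (6) says $\kappa\lambda_{i+1}(1-\lambda_i)B_i=1-\theta_i$. With (7), this gives
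$$\kappa d_i=\frac{x_i(1-\theta_i)}{1-\lambda_i}\le1-\frac{t_i}{t_{i+1}}\le\log\frac{t_{i+1}}{t_i}.\tag{10}$$
If $\lambda_i\ge1/2$, then $z_i\le y_i\le2$ by (9). At the locus with $t_i<1\le t_{i+1}$, if there is one, (9) and (10) give
$$y_i\le\Bigl(1+\frac1{t_{i+1}}\Bigr)+1-\frac{t_i}{t_{i+1}}\le2+(1-t_i)\le2-\log t_i.$$
By (10), the inequality $y_i\le2-\log t_i$ passes to all earlier loci down to $R$. Since $t_i\ge\lambda_i$, we have $z_i\le2$ throughout.

*Step 5: the lower bound.* The holding-time bound gives $B_i^-\le P(N_{i-1}\le T-2)/\lambda_{i+1}$. Using (10),
$$x_i\le\theta_i+x_i(1-\theta_i)\le\kappa\lambda_i\bigl[P(N_{i-1}\le T-2)+(1-\lambda_i)P(N_{i-1}=T-1)\bigr]=\lambda_iy_{i+1}.\tag{11}$$
Also $\log(\lambda_{i+1}/\lambda_i)\le x_i/(1-x_i)$ and $\kappa d_i\ge x_i(1-\theta_i)$. Therefore
$$z_{i+1}-z_i\le\frac{x_i}{1-x_i}\bigl[\theta_i+x_i(1-\theta_i)\bigr]\le(\lambda_{i+1}-\lambda_i)\,y_{i+1}\le\int_{\lambda_i}^{\lambda_{i+1}}(2-\log s)\,ds,$$
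where the last inequality uses $z_{i+1}\le2$. Summing gives $z_n-z_i\le3$. Since $z_n=\log\lambda_n+1/\lambda_n\ge1$, we obtain $z_i\ge-2$. ∎

Summing the last display and (10) from $R$ gives a refinement needed later:
$$\log(1-\lambda_i)\le z_i-z_R\le\lambda_i(3-\log\lambda_i)\qquad(R\le i\le n).\tag{12}$$

We now freeze the pool and raise the threshold. By the Gompertz slope at age $a$ we mean $\log h_k(a+1)-\log h_k(a)$.

**Theorem 2.** *Every stationary pool has the following properties.*

*(a) For $k<a\le n$, raising the threshold from $k$ to $k+1$ strictly lowers mortality at age $a$ and strictly increases the Gompertz slope there.*

*(b) The maximum life span at threshold $k$ is exactly $n+k$. The first increase of the threshold satisfies*
$$\frac{vn}{T}<\frac{w_{T+1}}{w_T}-1\le\frac{v(n+T)}{T}.\tag{13}$$

*(c) The gains $EX_{k+1}-EX_k$ are nonincreasing in $k$. With $H=n-N_n$, we have $X_k\le k+H$ and*
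$$P(X_k\ne k+H)\le\Lambda_n^k/k!,\qquad \operatorname{Var}H\le\Lambda_n\le2T+2\log\kappa.\tag{14}$$

*Proof.* (a) Let $f_j=P(N_{a-1}=j)$ and $F_j=P(N_{a-1}\le j)$. For $0\le j\le k$ put
$$r_j=f_j/F_j,\qquad A_j=1-r_j=F_{j-1}/F_j,\qquad \alpha_j=f_{j-1}/f_j.$$
For $j\ge1$ put $\delta_j=\alpha_j-\alpha_{j-1}$, $\gamma_j=r_{j-1}-r_j$, and
$$\beta_j=r_{j-1}/r_j=\alpha_j/A_j=\alpha_j+r_{j-1}.$$
Hillion and Johnson [10] proved that the law of any sum of independent Bernoulli variables satisfies
$$(f_{j-1}^2-f_{j-2}f_j)f_{j+1}\le f_{j-1}(f_j^2-f_{j-1}f_{j+1}).$$
Division by $f_{j-1}f_jf_{j+1}$ shows that $0<\delta_1\le\delta_2\le\cdots$.

We claim that $0<\gamma_j<\delta_j$. For $j=1$ we have $\gamma_1=\alpha_1/(1+\alpha_1)$ and $\delta_1=\alpha_1$. For $j\ge2$, the identities $\gamma_j=r_j(\beta_j-1)$ and $\beta_j-\beta_{j-1}=\delta_j-\gamma_{j-1}$ give
$$\gamma_j=r_j\delta_j+\frac{r_j}{r_{j-1}}A_{j-1}\gamma_{j-1}.$$
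By induction $\gamma_j>0$. Hence $r_j<r_{j-1}$ and $A_{j-1}<A_j$, and so $\gamma_j<r_j\delta_j+A_j\delta_{j-1}\le\delta_j$. This proves the claim, and shows also that $\beta_j$ increases.

Since $h_k(a)=\lambda_ar_{k-1}$, mortality falls with $k$. Adding locus $a$ to the count gives
$$\frac{h_k(a+1)}{h_k(a)}=\frac{\lambda_{a+1}}{\lambda_a}\,\frac{1+t_a\alpha_{k-1}}{1+t_aA_{k-1}}.$$
This increases with $k$, because
$$(1+t_a\alpha_k)(1+t_aA_{k-1})-(1+t_a\alpha_{k-1})(1+t_aA_k)=t_a(\delta_k-\gamma_k)+t_a^2A_kA_{k-1}(\beta_k-\beta_{k-1})>0.$$
The last term is absent when $k=1$.

(b) All loci after $n$ are defective, and $P(N_n=0)>0$. This gives the maximum life span. By (1),
$$\sum_ic_i=T\sum_{a\ge R}P(N_a=T)=T(w_{T+1}-w_T).$$
The first $n$ terms on the left equal $vw$, the next $T$ lie in $(0,vw]$, and the rest vanish. This proves (13).

(c) Given $X_k=x$, the gain $X_{k+1}-X_k$ is the waiting time for the first defect after $x$. By (4) its mean is nonincreasing in $x$. Since $X_k$ increases with $k$, the mean gains are nonincreasing.

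The number $X_k-k$ counts the healthy loci before the $k$-th defect. It is at most $H$, with equality if $N_n<k$. A union bound gives $P(N_n\ge k)\le\Lambda_n^k/k!$. Independence gives $\operatorname{Var}H\le\Lambda_n$. Finally, by (9),
$$1/\kappa\le S(n-1)\le2^{T-1}E\,2^{-N_{n-1}}\le2^{T-1}e^{-\Lambda_{n-1}/2},$$
which yields the bound on $\Lambda_n$. ∎

Part (a) uses only the independence of the loci. The fractional threshold $k+s$ of [3] is equivalent to threshold $k+1$ with an extra defect, present at birth with probability $1-s$. So (a) also compares $k+s$ with $k+1+s$.

Formula (13) is a relative of Haldane's principle [11]. The first gain is essentially the mutation rate summed over the polymorphic loci, divided by $T$. For the parameters of [3], passing from $T=3$ to $T=4$ increases adult years per newborn by more than $200/(3\cdot639)$, which exceeds 10%. The maximum age moves by one bit. The improvement therefore cannot be a parallel shift of the survival curve.

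Next we compute the whole life table. Fix $T$, $k$ and $\rho>0$, and let $u\to0$ with $R=\rho/u+O(1)$. Put $\ell=\log(1/u)$, $\varepsilon=(\log\ell)/\ell$ and $m=R\lambda_R$. Define
$$\pi_j(s)=e^{-s}s^j/j!,\qquad Q_k=\sum_{j<k}\pi_j,\qquad \varphi_k=\pi_{k-1}/Q_k,$$
$$g(s)=\frac Rm\exp\bigl\{\kappa\,[\,Q_T(\max(s,m))-Q_T(m)\,]\bigr\}.$$
The numbers $m$ and $\kappa$ can be read from the old life table, through $S(R)$ and $w$.

**Theorem 3.** *The following estimates hold uniformly over stationary pools.*

*(a) The life expectancy at threshold $k$ is*
$$EX_k=\int_0^\infty Q_k(s)\,g(s)\,ds+O(\ell^2).\tag{15}$$
*Moreover, for $1\le a\le n$ we have $a=\int_0^{\Lambda_a}g(s)\,ds+O(\ell^2)$ and $|S_k(a)-Q_k(\Lambda_a)|\le\lambda_a$.*

*(b) Let $m_*$ be the unique solution of $m_*\varphi_T(m_*)=\rho$. Then*
$$m=m_*+O(\varepsilon),\qquad n-R=\frac{1+O(\varepsilon)}{u\log(1/u)}.$$

*(c) At ages $a=R+\sigma(n-R)$, with $\sigma\ge0$ bounded away from 1 from below,*
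$$h_k(a)=(1+O(\varepsilon))\,\frac{\varphi_k(m_*)}{\varphi_T(m_*)}\,\frac{u}{1-\sigma}.\tag{16}$$

*Proof.* Barbour and Hall [12] showed that the total variation distance between $N_a$ and a Poisson variable of mean $\Lambda_a$ is at most $\Lambda_a^{-1}\sum_{i\le a}\lambda_i^2$. By (4) this is at most $\lambda_a$, which proves the last claim in (a).

*Step 1: scales.* Take the ratios $r_j$ for the binomial variable $N_{R-1}$. They decrease in $j$. Conditioning on the loci after $R$ therefore gives
$$P(N_a^{(R)}=T-1)\ge r_{T-1}P(N_a^{(R)}\le T-1)\ge r_{T-1}S(a).$$
Hence $\lambda_Rr_{T-1}\le v$. For $1\le j<T$ we have $f_{j-1}/f_j\le T/((R-T)u)=O(1)$, so $r_{T-1}$ is bounded below.

Thus $\lambda_R\asymp u$ and $m\asymp1$. In particular $S(R-1)$ and $P(N_{R-1}=T-1)$ are bounded below. By (5), $y_R=\ell+O(1)$. Consequently
$$\kappa\asymp\ell,\qquad w=\frac{S(R-1)}{vy_R}=S(R-1)\,\frac{1+O(1/\ell)}{u\ell},\qquad\Lambda_n=O(\log\ell),\tag{17}$$
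the last estimate by (14).

*Step 2: the wall.* Let $b$ be the last locus with $\lambda_b\le\ell^3\lambda_R$. For small $u$ we have $R\le b<n$. By (5), $y_b\ge y_R-3\log\ell-4$, so
$$S(b-1)=S(R-1)(1+O(\varepsilon)).$$
By (9), $n-b\le T\kappa/(\ell^3u)=O(1/(u\ell^2))$. Hence
$$w=(b-R)S(R-1)(1+O(\varepsilon))+O(1/(u\ell^2)).$$
Comparison with (17) gives the formula for $n-R$.

*Step 3: adult mortality.* We have
$$S(R-1)-S(b-1)\ge P(N_{R-1}=T-1)\,P(N_{b-1}>N_{R-1}).$$
So, with probability $1-O(\varepsilon)$, no defect is expressed at loci $R,\dots,b-1$. All counts at these ages are therefore within total variation distance $O(\varepsilon)$ of a Poisson variable of mean $m$.

The ages from $b$ to $n+T$ form a fraction $O(1/\ell)$ of the adult span. For $a$ as in (c), the equation $c_a=vw$ thus reads
$$\lambda_a(n-a)\,\pi_{T-1}(m)=u(n-R)\,Q_T(m)\,(1+O(\varepsilon)).$$
Taking $a=R$ gives $m\varphi_T(m)=\rho+O(\varepsilon)$. The function $1/\varphi_T$ is a polynomial in $1/m$ with nonnegative coefficients and constant term 1. So $m\varphi_T(m)$ has positive derivative and maps $(0,\infty)$ onto itself. This proves (b). Since $h_k(a)=\lambda_a\varphi_k(m)(1+O(\varepsilon))$, (c) follows as well.

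*Step 4: the integral.* Let $j$ be the last locus with $\lambda_j\le1/(2\kappa)$; again $R\le j<n$. Take $s\in[\Lambda_{i-1},\Lambda_i]$. If $i\le R$, then $\lambda_ig(s)=1$. If $R<i\le j$, then
$$\log(\lambda_ig(s))=z_i-z_R+\kappa[Q_T(s)-S(i-1)]-\kappa[Q_T(m)-S(R-1)].$$
The functions $Q_k$ are 1-Lipschitz, so both brackets are $O(\lambda_i)$. By (12), the whole expression is $O(\ell\lambda_i)$, which is bounded for $i\le j$. Hence, for $i\le j$,
$$\int_{\Lambda_{i-1}}^{\Lambda_i}g=1+O(\ell\lambda_i),\qquad\int_{\Lambda_{i-1}}^{\Lambda_i}Q_k\,g=S_k(i-1)+O(\ell\lambda_i).$$
These errors sum to $O(\ell\Lambda_n)=O(\ell\log\ell)$.

It remains to bound the contributions beyond $j$. By (9), $n-j\le2T\kappa^2$, so $\sum_{i>j}S_k(i-1)\le n+k-j=O(\ell^2)$. By (11), $x_j\le\kappa\lambda_j\le1/2$, so $\lambda_j\ge\lambda_{j+1}/2>1/(4\kappa)$. Since $g$ is nonincreasing, $g(s)=O(1/\lambda_j)=O(\ell)$ for $s\ge\Lambda_j$. The remaining integrals are therefore $O(\ell k)$ and $O(\ell\Lambda_n)$, because $\int_0^\infty Q_k=k$. As $EX_k=\sum_{i\ge1}S_k(i-1)$, part (a) follows. ∎

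The life expectancy is of order $1/u$, so (15) has relative error $O(u\log^2u)$. Equations (14) and (17) also quantify rectangularization. As the threshold grows, the life span approaches $k+H$. The mean of $H$ is of order $1/u$, while its standard deviation is only $O(\sqrt{\log\log(1/u)})$.

By (16), adult mortality in this limit is hyperbolic rather than exactly Gompertzian. Away from the wall, the steepening in Theorem 2(a) is strict but of lower order than the fall in mortality.

Finally, we let the pool evolve.

**Theorem 4.** *In the regime of Theorem 3, start from a stationary pool and apply (2) for $\tau$ generations, with any sequence of thresholds not below $T$. The survival curves of the evolved and frozen pools then differ by $O(\tau u^{1/2}\ell^2)$, uniformly in the age and in the threshold at which they are computed.*

*Proof.* Loci after $n$ remain fixed. Put $\Delta=\max_i|q_i-q_i(0)|$ and $D=\sum_i|\lambda_i-\lambda_i(0)|$. Coupling the loci separately shows that the survival curves differ by at most $D$. While $\Delta\le u^{1/2}/\ell$, the Cauchy–Schwarz inequality gives
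$$D\le2\Delta\sqrt{n\Lambda_n(0)}+n\Delta^2=O\bigl(\Delta u^{-1/2}\sqrt{\log\ell}\bigr)=o(1).$$
During this time the adult years at the current threshold are at least $w(0)-(n+T-R)D\ge w(0)/2$.

The initial frequencies are nondecreasing and satisfy $q_i(0)\ge u^{1/2}$. So, for small $u$, we still have $\lambda_i\le2\lambda_j$ for all $j>i$. The holding-time bound then gives $c_i\le2$ at every threshold. By (2) and (17), one generation changes $q_i$ by at most $\max(u,c_i/w)\le Ku\ell$, for a constant $K$.

By induction, $\Delta\le K\tau u\ell$ as long as $\tau u^{1/2}\ell^2\le1/K$. This gives the required bound on $D$. For larger $\tau$ the claim is trivial. ∎

The frozen-pool forecast therefore holds for $o(u^{-1/2}\ell^{-2})$ generations. It does not describe a new equilibrium. Immediately after the threshold rises to $k>T$, adult mortality falls by the factor $\varphi_k(m_*)/\varphi_T(m_*)<1$. But Theorem 3, with $T$ replaced by $k$, shows that a pool stationary at the higher threshold has the same adult span $1/(u\ell)$ and the same adult mortality $u/(1-\sigma)$ as the original population, to leading order.

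In summary, the forecasts of [3] hold for every stationary pool of the linkage-equilibrium model, with explicit formulas for their size and a bound on how long they remain valid. Theorems 1 and 2 hold at all parameter values. Theorems 3 and 4 are asymptotic, and the error $\varepsilon$ decays slowly. We have not proved the corresponding statements for a finite population with a single crossover, and we make no new fit to demographic data.
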